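\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sff}{\mathsf f}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Global existence and optimal decay for the one-dimensional polytropic ideal gas with temperature-dependent viscosity and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional compressible Navier--Stokes system with stress-free, insulated ends, when the viscosity and the heat conductivity are both proportional to $\theta^\alpha$, where $\theta$ is the temperature. For every $0<\alpha\le 1/2$, a range that contains the hard-sphere gas, and for arbitrarily large $H^1$ data, the strong solution is global and converges to a self-similar expansion. Earlier results for such data required $\alpha$ to be small in terms of the data. We also find the optimal exponent of convergence, which is new even for constant viscosity. For $1/2<\alpha<1$ the same conclusions hold provided the temperature stays away from zero.
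\end{abstract}
\noindent{\bf Keywords:} Compressible Navier--Stokes system; Temperature-dependent viscosity; Hard spheres; Large data; Stress-free; Optimal rate

\section{Introduction}

A slab of viscous, heat-conducting polytropic gas is described in the Lagrangian mass coordinate $x\in(0,1)$ by
\begin{gather}
u_t=v_x,\qquad v_t=\sigma_x,\qquad c_\nu\theta_t=\sigma v_x+q_x,\label{ns}\\
\sigma=\frac{\mu(\theta)v_x-R\theta}{u},\qquad q=\frac{\kappa(\theta)\theta_x}{u}.\label{flux}
\end{gather}
Here $u$ is the specific volume, $v$ the velocity and $\theta$ the temperature, and $R,c_\nu$ are positive constants. The viscosity $\mu$ and the conductivity $\kappa$ are smooth positive functions on $(0,\infty)$. We prescribe initial data
\begin{equation}\label{data}
(u,v,\theta)(\cdot,0)=(u_0,v_0,\theta_0)\in H^1(0,1),\qquad \min u_0>0,\quad \min\theta_0>0,
\end{equation}
and let the gas expand into vacuum through insulated ends:
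\begin{equation}\label{bc}
\sigma=q=0\qquad\text{at }x=0,1.
\end{equation}
After rescaling $\theta$ and changing the Galilean frame, we may assume $R=1$ and $\int_0^1v_0\,dx=0$.

Put $F(\theta)=\theta/\mu(\theta)$. If $F'>0$ and $F(0+)=0$, there are unique positive numbers $A,B$ with
\begin{equation}\label{AB}
B=F(A),\qquad c_\nu A+\frac{B^2}{24}=E_0:=\int_0^1\Bigl(c_\nu\theta_0+\frac{v_0^2}{2}\Bigr)dx.
\end{equation}
Then $(B(1+t),B(x-\frac12),A)$ is a self-similar solution with the same energy as the data.

For constant coefficients, global existence with large data goes back to Kazhikhov and Shelukhin \cite{KS}, and Nagasawa \cite{Na} proved convergence to the self-similar solution. Constant viscosity with $\kappa=\theta^\beta$ was treated by Jenssen--Karper \cite{JK}, Pan--Zhang \cite{PZ} and Huang--Shi \cite{HS}. For that case and the conditions \eqref{bc}, Cai, Peng and Peng \cite{CPP} proved convergence in $H^1$ at a rate $(1+t)^{-\lambda}$, with an unspecified $\lambda>0$.

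The Chapman--Enskog expansion \cite{CC} gives instead
\begin{equation}\label{CE}
\mu=\tilde\mu\theta^\alpha,\qquad \kappa=\tilde\kappa\theta^\alpha,
\end{equation}
with $\alpha=1/2$ for hard spheres. The explicit formula for $u$ in \cite{KS} is then lost, and the large-data results we know of all contain a small parameter. Liu, Yang, Zhao and Zou \cite{LYZZ} take the adiabatic exponent close to one. Wang--Zhao \cite{WaZh} and Sun--Zhang--Zhao \cite{SZZ} take the viscosity exponent small. The closest work is that of Wang and Zhang \cite{WZ}; see \cite{WZ2} for unbounded domains. They extend \cite{CPP} to $\mu=\tilde\mu\theta^\alpha$, $\kappa=\tilde\kappa\theta^\beta$, where $\beta\ge0$ and $\alpha$ lies below a threshold depending on the data. Their rate is also unspecified.

We use the standard local theory. It is stated for power laws in \cite[Proposition 1.1]{WZ}, and the usual iteration (cf.\ \cite{AKM}) needs only the smoothness and positivity of $\mu$ and $\kappa$.

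\begin{proposition}\label{local}
Problem \eqref{ns}--\eqref{bc} has a unique strong solution on a maximal interval $[0,T^*)$. That is, $u,\theta>0$ and, for $T<T^*$,
\[
u,v,\theta\in C([0,T];H^1),\qquad v,\theta\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
If $\|(u,v,\theta)\|_{H^1}$, $1/u$ and $1/\theta$ are bounded on bounded subintervals of $[0,T^*)$, then $T^*=\infty$.
\end{proposition}

The goal of this paper is to remove the small parameter and to identify the rate. We assume that for some $N\ge1$, $\omega\in(0,1)$ and $\eps\in(0,\frac12]$, and for all $\theta>0$,
\begin{equation}\label{H}
0\le\theta\mu'\le\omega\mu,\quad \theta^2|\mu''|\le N\mu,\quad N^{-1}\mu\le\kappa\le N\mu,\quad N\mu\ge\min\{\theta^{1/2},\theta^\eps\}.
\end{equation}
This covers \eqref{CE} for $0<\alpha\le\frac12$ and all $\tilde\mu,\tilde\kappa>0$. It also covers $\mu$ and $\kappa$ proportional to $(1+\theta)^\alpha$ for $0<\alpha<1$.

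\begin{theorem}\label{T1}
Assume \eqref{H}. For all data \eqref{data} the strong solution is global. There is a constant $C_0$, depending on the data and the coefficients, such that for all $t\ge0$
\begin{equation}\label{bounds}
C_0^{-1}\le\frac{u}{1+t}\le C_0,\qquad C_0^{-1}\le\theta\le C_0,\qquad \Bigl\|\Bigl(\frac u{1+t},v,\theta\Bigr)\Bigr\|_{H^1}\le C_0 .
\end{equation}
\end{theorem}

To state the rate, define on $H^1(0,1)\times H^1(0,1)$
\begin{gather*}
\mathcal Q(\phi,\psi)=\int_0^1\Bigl(\frac{\mu(A)}B\bigl(\phi_x-F'(A)\psi\bigr)^2+\frac{F'(A)\kappa(A)}{B^2}\psi_x^2\Bigr)dx,\\
\|(\phi,\psi)\|_A^2=\int_0^1\Bigl(\phi^2+\frac{c_\nu F'(A)}B\psi^2\Bigr)dx,
\end{gather*}
and
\begin{equation}\label{lambda}
\lambda=\min\Bigl\{\mathcal Q(\phi,\psi):\ \|(\phi,\psi)\|_A=1,\ \int_0^1\phi\,dx=\int_0^1\bigl(B(x-\tfrac12)\phi+c_\nu\psi\bigr)dx=0\Bigr\}.
\end{equation}
This number is positive and depends on the data only through $E_0$.

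\begin{theorem}\label{T2}
Let $\mu,\kappa$ be smooth and positive, with $F'>0$ and $F(0+)=0$. Every global strong solution satisfying \eqref{bounds} obeys
\begin{gather}
\bigl\|\bigl(v-B(x-\tfrac12),\,\theta-A\bigr)\bigr\|_{H^1}\le C(1+t)^{-\lambda},\label{rate1}\\
\Bigl\|\frac u{1+t}-B\Bigr\|_{H^1}\le C(1+t)^{-\min\{1,\lambda\}},\label{rate2}
\end{gather}
with an extra factor $\log(2+t)$ in \eqref{rate2} if $\lambda=1$. For every $E_0>0$ there is such a solution for which the left side of \eqref{rate1} is at least $c(1+t)^{-\lambda}$ for all $t$, with $c>0$.
\end{theorem}

Theorem \ref{T2} applies to the solutions of Theorem \ref{T1}. It also applies to those of \cite{Na,CPP} and to the stress-free solutions of \cite{WZ}, and gives the optimal exponent there. The exact solutions $(u_0(x)+Bt,B(x-\frac12),A)$ show that the exponent in \eqref{rate2} cannot exceed $1$.

\begin{corollary}\label{Cor}
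Assume \eqref{CE}. If $0<\alpha\le\frac12$, every strong solution is global and satisfies \eqref{bounds}, \eqref{rate1} and \eqref{rate2}. If $\frac12<\alpha<1$, the same is true of every solution whose temperature has a positive lower bound on $[0,1]\times[0,T^*)$.
\end{corollary}

We do not know whether this lower bound can fail when $\frac12<\alpha<1$. For $\alpha\ge1$ and small $E_0$, the equations \eqref{AB} have no solution, so the statement itself would have to change. Theorem \ref{T1} does not cover different exponents in $\mu$ and $\kappa$, which \cite{CPP,WZ} allow when the viscosity exponent is zero or small.

As in \cite{Na,CPP}, we take $\log(1+t)$ as the new time and $u/(1+t)$ as the new volume, and keep the old letters. The system becomes
\begin{equation}\label{sys}
u_t+u=v_x,\qquad v_t=\sigma_x,\qquad c_\nu\theta_t=\sigma v_x+q_x,
\end{equation}
with \eqref{flux}--\eqref{bc} unchanged. We put $w=v-B(x-\frac12)$ and $L(x,t)=\int_0^t(\sigma/\mu)(x,\tau)\,d\tau$. Since $u_t=F+(\sigma/\mu-1)u$, for $s\le t$ and each $x$ we have
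\begin{equation}\label{rep}
u(t)=e^{L(t)-L(s)-(t-s)}u(s)+\int_s^te^{L(t)-L(\tau)-(t-\tau)}F(\theta(\tau))\,d\tau .
\end{equation}

The main task is to bound $L$. For constant $\mu$ one has $\mu L=\int_0^x(v-v_0)\,d\xi$, which is the observation of \cite{KS}. We replace the momentum by nonlinear functionals of pairs of particles, in three steps.
\begin{enumerate}
\item A functional of ordered pairs, in the spirit of Glimm \cite{Gl} and Bony \cite{Bo}, controls the dissipation at high temperature without any bound on $u$.
\item A second functional pairs particles at each dyadic Eulerian distance from a given particle. By Hardy's inequality it bounds $L$, up to a logarithmic potential of the dissipation. This gives $1/u\in L^p$ for all finite $p$, and then bounds for $1/\theta$ and $v$.
\item With these bounds, another choice of the pair function removes the logarithm.
\end{enumerate}
The upper bound on $\theta$ then comes from a three-point version of Kruzhkov's doubling of variables \cite{Kr} and a logarithmic inequality of Brezis--Gallouet type \cite{BG}. Section 2 contains these estimates. Sections 3 and 4 prove Theorem \ref{T2}.

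\section{Proof of Theorem 1.1}

From now on $(u,v,\theta)$ solves \eqref{sys} on its maximal interval, again denoted by $[0,T^*)$. Positive constants $c,C$ may depend on the data and the coefficients, but not on $t<T^*$. We write $a\approx b$ if $ca\le b\le Ca$. Integrals without limits are taken in $x$ over $(0,1)$, and $\|\cdot\|_p$ is the norm of $L^p(0,1)$. A \emph{window} is a subinterval of $[0,T^*)$ of length at most one.

Let $\Lambda(\theta)=\sqrt\theta/\mu(\theta)$. By \eqref{H},
\begin{equation}\label{coef}
\theta F'\approx F,\quad \mu(2\theta)\le2\mu(\theta),\quad F\le C(1+\theta)^{1-\eps},\quad \Lambda\le C(1+\theta)^{\frac12-\eps}.
\end{equation}
We shall often use
\begin{equation}\label{alg}
v_x=F+\frac{u\sigma}\mu,\qquad \sigma v_x=\frac{u\sigma^2}\mu+F\sigma\ge\frac{\mu v_x^2-\theta F}{2u}.
\end{equation}
The gradients and the fluxes are measured by
\[
\sg=\frac1u\Bigl(\frac{|v_x|}{\sqrt\theta}+\frac{|\theta_x|}\theta\Bigr),\quad
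\sff=\frac{|\sigma|}{\sqrt\theta}+\frac{|q|}\theta,\quad
\sa=\sqrt\mu\,\sg,\quad \sbb=\frac{(1+\theta)^{\frac{1-\eps}2}}{\sqrt\mu}\,\sff .
\]
Note that $|v_x-F|\le C\sbb u$ and $(1+\theta)^{\frac12-\eps}\sff\sg\le\sa\sbb$. Set $\ell=\int u$, $X=\int\sbb^2u$, and
\[
V=\int\Bigl(\frac{u\sigma^2}\theta+\frac{F'\kappa\theta_x^2}{F^2u}\Bigr)\approx\int\sff^2u,\qquad
D=\int\Bigl(\frac{\mu v_x^2}{u\theta}+\frac{\kappa\theta_x^2}{u\theta^2}\Bigr)\approx\int\sa^2u .
\]

\begin{lemma}\label{L1}
Let $E=c_\nu\theta+\frac12v^2$ and $\HH=\int\bigl(\frac12w^2+c_\nu\int_A^\theta(1-B/F(s))\,ds\bigr)\ge0$. Then $\int v=0$, $\int E=E_0$, and
\begin{equation}\label{ids}
\HH'=-BV,\qquad \frac d{dt}\int(c_\nu\log\theta+\log u)=D-1 .
\end{equation}
\end{lemma}
\begin{proof}
The conservation laws follow from $v_t=\sigma_x$, $E_t=(\sigma v+q)_x$ and \eqref{bc}. Multiplying the last two equations of \eqref{sys} by $w$ and $1-B/F$ gives
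\[
\HH'=B\int\sigma\Bigl(1-\frac{v_x}F\Bigr)-B\int\frac{F'}{F^2}\,q\theta_x ,
\]
which equals $-BV$ by \eqref{alg}. For the last identity, divide the temperature equation by $\theta$ and add $(\log u)_t=v_x/u-1$.
\end{proof}

We now introduce the pair functions. A subscript $*$ denotes evaluation at a second point $x_*$. Let $z$ be either $v$ or $w$, so that $z_t=\sigma_x$. Let $\eta(\zeta,\theta,\theta_*)$ be smooth with $\eta(0,\cdot,\cdot)=0$, and denote its partial derivatives by $\eta_1,\eta_2,\eta_3$. Evaluated at $\zeta=z-z_*$, it satisfies
\begin{equation}\label{pair}
\partial_t\eta=\partial_xJ+\partial_{x_*}J_*+Q+Q_*,
\end{equation}
where
\begin{align*}
J&=\eta_1\sigma+c_\nu^{-1}\eta_2q,& Q&=-\sigma\partial_x\eta_1+c_\nu^{-1}(\eta_2\sigma v_x-q\,\partial_x\eta_2),\\
J_*&=-\eta_1\sigma_*+c_\nu^{-1}\eta_3q_*,& Q_*&=\sigma_*\partial_{x_*}\eta_1+c_\nu^{-1}\bigl(\eta_3(\sigma v_x)_*-q_*\partial_{x_*}\eta_3\bigr).
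\end{align*}
The flux $J$ vanishes for $x=0,1$, and $J_*$ vanishes for $x_*=0,1$. On the diagonal, $J=-J_*=\eta_1(0,\theta,\theta)\sigma$. We write $\Theta=(\theta+\theta_*)/2$.

\begin{lemma}\label{L2}
For $0\le s<t<T^*$,
\begin{equation}\label{X}
\int_s^tX\,d\tau\le C+C\int_s^tD\,d\tau+C\|\log\theta(s)\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $h=\log\theta+\theta^{1-\eps}/(1-\eps)$ and $f=h'F=(1+\theta^{1-\eps})/\mu$. By \eqref{alg},
\begin{equation}\label{hid}
c_\nu\frac d{dt}\int h(\theta)=\int\Bigl(h'\frac{u\sigma^2}\mu-h''\frac{\kappa\theta_x^2}u\Bigr)+\int f\sigma\ge cX+\int f\sigma .
\end{equation}
To treat the last term, take $z=v$ and
\[
\eta=\Xi\arctan(\zeta/\sqrt\Theta),\qquad \Xi=\theta\theta_*\Theta^{-3/2}f(\Theta).
\]
Then $\eta_1(0,\theta,\theta)=f(\theta)$. Integrating \eqref{pair} over $\{x_*<x\}$ gives
\begin{equation}\label{bony}
\frac d{dt}\iint_{x_*<x}\eta=-2\int f\sigma+\iint_{x_*<x}(Q+Q_*).
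\end{equation}
By \eqref{H} and $\theta\le2\Theta$, we have $|\partial_\zeta^i\partial_\theta^j\eta|\le C\Xi\,\theta^{-i/2-j}$ for $i+j\le2$. Hence $|Q|\le C\Xi\,\sff\sg u$.

If $\Theta\le1$, then $f(\Theta)\le C\Theta^{-1/2}$ and $\Xi\le C$. If $\Theta\ge1$, then $\Xi\le C\theta\theta_*\Theta^{-1/2-\eps}$. In both cases
\[
\Xi\le C(1+\theta_*)(1+\theta)^{\frac12-\eps}.
\]
Since $\int\theta\le C$, it follows that $\iint|\eta|\le C$ and $\iint|Q|\le C\int\sa\sbb u\le C\sqrt{DX}$. By symmetry the same bound holds for $Q_*$. Insert \eqref{bony} into \eqref{hid}, integrate in time, and use $\int h(\theta)\le C$ and Young's inequality.
\end{proof}

Call a time \emph{good} if $\ell V\le\delta_0$, where $\delta_0\in(0,1)$ is fixed in the next proof. Let $\mathcal B$ be the set of the other times.

\begin{lemma}\label{L3}
At good times,
\begin{equation}\label{good}
\|\theta-A\|_\infty+\|w_x\|_1\le C(\ell V)^{1/2},\qquad |\theta-A|\le A/2 .
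\end{equation}
For all $t<T^*$ and all windows $W$,
\begin{equation}\label{glob}
\ell+\|\log\theta\|_1+\int_W(D+X)\,d\tau\le C,\qquad \int_t^{T^*}V\,d\tau+|\mathcal B\cap(t,T^*)|\le Ce^{-ct}.
\end{equation}
Moreover, $\int_W\sqrt{DX}\,d\tau\to0$ as $\inf W\to T^*$.
\end{lemma}
\begin{proof}
Suppose $\ell V\le1$. Then $\int\mu|\theta_x|/\theta\le C(\ell V)^{1/2}$. Since $\min\theta\le C$ and $\mu\ge c$ on $[1,\infty)$, this gives $\theta\le C$. On that range $\Lambda\le C$ and $1+F'\le C\mu/\theta$. So, if $\theta_1$ is any value of $\theta(\cdot,t)$,
\[
\|\theta-\theta_1\|_\infty+\|v_x-F(\theta_1)\|_1\le C(\ell V)^{1/2}.
\]
Now $\int v=0$ and $\int E=E_0$ yield $|c_\nu\theta_1+F(\theta_1)^2/24-E_0|\le C(\ell V)^{1/2}$. As $F$ is increasing, $|\theta_1-A|\le C(\ell V)^{1/2}$. This proves \eqref{good} for small $\delta_0$. Consequently $\HH\le C\ell V$ at good times. The same inequality holds on $\mathcal B$, because $\HH\le\HH(0)$.

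Next, $\ell'+\ell=\int v_x\le C+C\sqrt{\ell X}\le\frac12\ell+C+CX$. Jensen's inequality and \eqref{ids} give $\int_0^tD\,d\tau\le C+t+\log\ell(t)$. Together with \eqref{X} for $s=0$, these imply
\begin{equation}\label{crude}
\ell(t)+\int_0^t(\ell+D+X)\,d\tau\le C(1+t).
\end{equation}
We have $\HH'\le-c\HH/\ell$ and $\int_0^t\ell^{-1}d\tau\ge t^2/\int_0^t\ell\,d\tau$. Therefore $\HH\le Ce^{-ct}$. By \eqref{ids} and \eqref{crude}, the tails $\int_t^{T^*}V\,d\tau$ and $\int_t^{T^*}\ell V\,d\tau$ decay exponentially. This proves the second half of \eqref{glob}.

On $\mathcal B$ we have $\|w_x\|_1\le C+C\sqrt{\ell X}$, and at good times we have \eqref{good}. Apply the Cauchy--Schwarz inequality on the windows $[n,n+1]\cap[0,T^*)$, use \eqref{crude}, and sum over $n$. This shows that $\|w_x\|_1$ and $V^{1/2}$ belong to $L^1(0,T^*)$. Since $(\ell-B)'+(\ell-B)=\int w_x$, the function $\ell-B$ is bounded and integrable.

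At good times, after decreasing $\delta_0$ if necessary,
\[
D\ge\frac{(\int v_x)^2}{\int uF}\ge\frac B\ell\bigl(1-C(\ell V)^{1/2}\bigr)\ge1-C|\ell-B|-CV^{1/2}.
\]
As $|\mathcal B|<\infty$, we obtain $(1-D)_+\in L^1(0,T^*)$. The entropy in \eqref{ids} is bounded above. Hence $D-1\in L^1(0,T^*)$, and the entropy is also bounded below. This gives $\|\log\theta\|_1\le C$ and $\int_WD\,d\tau\le C$, and \eqref{X} gives $\int_WX\,d\tau\le C$.

If $T^*<\infty$, the last assertion follows from integrability. If $T^*=\infty$, it follows from the Cauchy--Schwarz inequality, because $X\le CV$ at good times and $\int_{\mathcal B}D\,d\tau<\infty$.
\end{proof}

The next lemma is the key to the pointwise estimates. Fix $x_0\in(0,1)$. For $k\in\mathbb Z$ put
\[
y(x,t)=\int_{x_0}^xu\,d\xi,\qquad r_k=2^ke^{-t},\qquad I_k=\{x\in[0,1]:|y|\le2r_k\},
\]
and $\langle\phi\rangle_k=r_k^{-1/2}\int_{I_k}|\phi|u\,dx$. Since $dy=u\,dx$, Hardy's inequality gives
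\begin{equation}\label{hardy}
\sum_k\langle\phi\rangle_k^2\le C\int_0^\infty\Bigl(\frac1r\int_{|y|\le r}|\phi|\,dy\Bigr)^2dr\le C\int\phi^2u ,
\end{equation}
with an absolute constant.

\begin{lemma}\label{L4}
There is a function $\mathcal K(x,x_*,t)\ge0$ with
\begin{equation}\label{marg}
\int\mathcal K\,dx_*\le1,\qquad \int\mathcal K\,dx\le1+\log\frac1{|x_*-x_0|}
\end{equation}
and the following property. If $\eta$ is as in \eqref{pair} and $\eta_1(0,\theta,\theta)=1/\mu(\theta)$, then for $s<t$
\begin{equation}\label{key}
\begin{split}
|L(x_0,t)-L(x_0,s)|\le{}&2\sup_{[s,t]}\iint\mathcal K|\eta|+\int_s^t\!\iint\mathcal K(|Q|+|Q_*|)\,d\tau\\
&+C\int_s^t\sum_k(R_k+S_k)\,d\tau,
\end{split}
\end{equation}
where $C$ is absolute and
\begin{gather*}
R_k=\frac1{r_k}\int_{I_k}\sup_{x_*\in I_k}\Bigl|J-\frac\sigma\mu\Bigr|u\,dx+\frac1{r_k}\int_{I_k}\sup_{x\in I_k}\Bigl|J_*+\frac{\sigma_*}{\mu_*}\Bigr|u_*\,dx_*,\\
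S_k=\frac{|I_k|}{r_k}\,\osc_{I_k}v\,\sup_{I_k\times I_k}|\eta| .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,\frac12]$ and equal to $0$ on $[1,\infty)$. Write $\mathbf 1_+$ for the indicator of $\{x>x_0\}$, and set
\[
\chi_k=\chi(y/r_k),\quad d_k=\chi_{k+1}-\chi_k\ge0,\quad m_k=\int\chi_k,\quad p_k=\frac1{m_k}\int\chi_k\mathbf 1_+ .
\]
Define
\[
K_k(x,x_*)=\frac{d_k(x)}{m_{k+1}}\bigl(\mathbf 1_+(x)\chi_{k+1}(x_*)-p_k\chi_k(x_*)\bigr),\qquad \mathcal K=\sum_k|K_k| .
\]
The kernel $K_k$ is supported in $I_k\times I_k$. It is $C^1$, because $d_k$ vanishes near $x_0$. Also $|K_k|\le d_k(x)\chi_{k+1}(x_*)/m_{k+1}$.

The first bound in \eqref{marg} follows from $\sum d_k\le1$. For the second, put $\rho=|x_*-x_0|$. By monotonicity $\rho\chi_{k+1}(x_*)\le m_{k+1}$, so
\[
\int\mathcal K\,dx\le\sum_k(m_{k+1}-m_k)\min\Bigl\{\frac1{m_{k+1}},\frac1\rho\Bigr\}\le\int_0^1\min\Bigl\{\frac1m,\frac1\rho\Bigr\}dm=1+\log\frac1\rho .
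\]

Let $\varphi_k=\chi_k(\mathbf 1_+-p_k)$. Using $\int d_k=m_{k+1}-m_k$ and $\int d_k\mathbf 1_+=p_{k+1}m_{k+1}-p_km_k$, one finds
\begin{equation}\label{tele}
\int\bigl(K_k(x,x_*)-K_k(x_*,x)\bigr)dx_*=\varphi_{k+1}(x)-\varphi_k(x).
\end{equation}
The spatial derivatives satisfy
\begin{equation}\label{Kx}
|\partial_xK_k|\le C\frac{u(x)}{r_k}\frac{\chi_{k+1}(x_*)}{m_{k+1}},\qquad
|\partial_{x_*}K_k|\le C\frac{u(x_*)}{r_k}\frac{d_k(x)}{m_{k+1}} .
\end{equation}
By \eqref{sys}, $\partial_t(y/r_k)=(v-v(x_0,t))/r_k$. Put $n_k=r_k^{-1}\osc_{I_k}v$. Then $|\partial_t\chi_k|+|\partial_t\chi_{k+1}|\le Cn_k\mathbf 1_{I_k}$, and therefore $|m_{k+1}'|+m_k|p_k'|\le Cn_k|I_k|$. Differentiating each factor of $K_k$ and using $\int d_k\le m_{k+1}$, we get
\begin{equation}\label{Kt}
\iint|\partial_tK_k|\le Cn_k|I_k| .
\end{equation}

Multiply \eqref{pair} by $K_k$ and integrate by parts. In the flux terms, replace $J$ by $\sigma/\mu$ and $J_*$ by $-\sigma_*/\mu_*$. By \eqref{tele}--\eqref{Kt},
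\[
\frac d{dt}\iint K_k\eta=-\int\frac\sigma\mu\,\partial_x(\varphi_{k+1}-\varphi_k)+\iint K_k(Q+Q_*)+O(R_k+S_k).
\]
Sum this over $k\ge-n$. On $[s,t]$ the sum is finite, since $\chi_k\equiv1$ for large $k$. Moreover,
\[
\sum_{k\ge-n}\partial_x(\varphi_{k+1}-\varphi_k)=-(\mathbf 1_+-p_{-n})\,\partial_x\chi_{-n}.
\]
For large $n$ the right side is a probability density whose support shrinks to $x_0$. Since $\sigma/\mu\in L^2(s,t;C[0,1])$, we may integrate in time and let $n\to\infty$. This gives \eqref{key}.
\end{proof}

\begin{lemma}\label{L5}
For every $p<\infty$, $\sup_{t<T^*}\|1/u\|_p<\infty$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L4} with $z=v$ and $\eta=\Lambda(\Theta)\arctan(\zeta/\sqrt\Theta)$. By \eqref{coef}, $|\eta|\le C(1+\Theta)^{1/2}$. Hence $\iint\mathcal K|\eta|\le C$, by \eqref{marg} and the Cauchy--Schwarz inequality. For $i+j\le2$,
\[
|\partial_\zeta^i\partial_\theta^j\eta|\le C\Lambda(\Theta)\Theta^{-i/2-j}.
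\]
The function $\Lambda(\Theta)/\Theta$ is decreasing and $\theta\le2\Theta$. Therefore
\[
|Q|\le C\Lambda(\Theta)\frac\theta\Theta\,\sff\sg u\le C\Lambda(\theta)\,\sff\sg u\le C\sa\sbb u ,
\]
and symmetrically $|Q_*|\le C(\sa\sbb u)_*$.

\emph{The terms $R_k$.} Let $\Delta=\min\{1,|v-v_*|/\sqrt\theta+|\theta-\theta_*|/\theta\}$. Since $\eta_1=\mu(\Theta)^{-1}(1+\zeta^2/\Theta)^{-1}$, we have $|\eta_1-1/\mu(\theta)|\le C\Delta/\mu(\theta)$. Also $|\eta_2|\le C\Delta\Lambda(\theta)/\theta$. Thus
\[
|J-\sigma/\mu|\le C\Lambda\sff\Delta\le C\sbb\sqrt\mu\,\Delta ,
\]
where $\Lambda,\sff,\sbb,\mu$ are evaluated at $x$.

For $x,x_*\in I_k$ we claim that $\sqrt\mu\,\Delta\le C\int_{I_k}\sa u$. Move from $x$ toward $x_*$ for as long as the temperature stays in $[\theta(x)/2,2\theta(x)]$. On this stretch $\mu\approx\mu(\theta(x))$. If we reach $x_*$, the integral of $\sg u$ over the stretch is at least $c\Delta$. Otherwise it is at least $\log2$. This proves the claim. The term with $J_*$ is symmetric, so $R_k\le C\langle\sa\rangle_k\langle\sbb\rangle_k$.

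\emph{The terms $S_k$.} Let $M=\max_{I_k}\theta$. Then $\osc_{I_k}v\le\sqrt{F(M)}\int_{I_k}\sa u$.

Suppose first that $\theta\ge M/2$ on $I_k$. Then $|\eta|\le2\osc_{I_k}v/\mu(M)$ and $|I_k|M\le C$. Hence
\[
S_k\le2|I_k|\Lambda(M)^2\langle\sa\rangle_k^2\le C\langle\sa\rangle_k^2 .
\]
Otherwise $\theta$ passes from $M$ to $M/2$ inside $I_k$, and so
\[
\int_{I_k}\sa u\ge c\sqrt{\mu(M)},\qquad \int_{I_k}\sbb u\ge c(1+M)^{\frac{1-\eps}2}\sqrt{\mu(M)} .
\]
If $M\le1$, then $|\eta|\le C$ and $F(M)\le C\mu(M)$, so again $S_k\le C\langle\sa\rangle_k^2$. If $M>1$, then $|\eta|\le C\int_{I_k}\sbb u$ and
\[
\osc_{I_k}v\le\int F+C\int_{I_k}\sbb u\le C\int_{I_k}\sbb u ,
\]
so $S_k\le C\langle\sbb\rangle_k^2$.

By \eqref{hardy}, $\sum_k(R_k+S_k)\le C(D+X)$. Hence, by \eqref{marg}, \eqref{key} and \eqref{glob}, for $s,t$ in a window $W$,
\begin{equation}\label{logpot}
|L(x_0,t)-L(x_0,s)|\le C+C_1\int_W\int\log\frac1{|x-x_0|}\,\sa\sbb u\,dx\,d\tau .
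\end{equation}
The constants are independent of $x_0$ and $W$.

Fix $p$. By Lemma \ref{L3} there is $t_1<T^*$ such that $|\mathcal B\cap(t_1,T^*)|\le\frac12$ and
\[
pC_1\int_W\int\sa\sbb u\,dx\,d\tau\le\tfrac12\qquad\text{for all windows }W\subset[t_1,T^*).
\]
For $t\ge t_1$ take $W=[\max\{t_1,t-1\},t]$ and use \eqref{rep} on $W$. If $t\le t_1+1$, keep the first term, where $u(\cdot,t_1)\ge c$. If $t>t_1+1$, keep the integral, where $F\ge c$ at good times. In both cases $1/u(x_0,t)$ is at most a constant times the exponential of the right side of \eqref{logpot}. Jensen's inequality for the normalized measure $\sa\sbb u\,dx\,d\tau$ now gives
\[
\int u(x_0,t)^{-p}dx_0\le C\sup_x\int|x-x_0|^{-1/2}dx_0\le C .
\]
On $[0,t_1]$ the function $1/u$ is continuous, hence bounded.
\end{proof}

\begin{lemma}\label{L6}
We have $\theta\ge c$, $\|\theta\|_2\le C$ and $|v|\le C$. Moreover, $\int_WZ\,d\tau\le C$ for every window $W$, where
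\[
Z=\int\frac{\mu\theta v_x^2+\mu\theta_x^2+E^{3-\eps}}u .
\]
\end{lemma}
\begin{proof}
We use the following form of Stampacchia's method \cite{St}. Let $f$ be $-\log\theta$, $v$ or $-v$. Put $m(k)=\sup_t|\{f(\cdot,t)>k\}|$. This tends to zero as $k\to\infty$, because $\|f\|_1\le C$. Suppose that, for some $\gamma>0$, all large $k$ and almost every $t$,
\begin{equation}\label{stamp}
\frac d{dt}\int(f-k)_+^2>0\quad\Longrightarrow\quad\max f\le k+Cm(k)^\gamma .
\end{equation}
For large $k$ the integral vanishes at $t=0$, so it never exceeds $Cm(k)^{1+2\gamma}$. Thus $(l-k)^2m(l)\le Cm(k)^{1+2\gamma}$ for $l>k$. The usual iteration gives $m(k)=0$ for some $k$, so $f$ is bounded above.

\emph{Lower bound for $\theta$.} For $f=-\log\theta$ and $k\ge0$, \eqref{alg} gives
\[
c_\nu\frac d{dt}\int(f-k)_+^2\le\int(f-k)_+\frac Fu-2\int_{f>k}\frac{\kappa f_x^2}u .
\]
By \eqref{H}, $(f-k)_+F\le Ce^{-k/2}$ everywhere, and $\kappa\ge ce^{-k/2}$ where $k<f<k+1$. If the derivative is positive and $m(k)<1$, it follows that
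\[
\min\{1,\max f-k\}^2\le\ell\int_{k<f<k+1}\frac{f_x^2}u\le C\int_{f>k}\frac1u\le Cm(k)^{1/2}.
\]
This proves \eqref{stamp}, so $\theta\ge c$. Hence $\mu\ge c$ and $c\le F\le C\theta^{1-\eps}$.

\emph{Integral bounds.} As in \cite{KS,AKM}, multiply the energy equation by $E$ and the momentum equation by $v^3$. Young's inequality gives
\begin{align*}
\frac d{dt}\int E^2&\le\int\frac\mu u\bigl(-c\theta_x^2+Cv^2v_x^2+Cv^2F^2\bigr),\\
\frac d{dt}\int v^4&\le\int\frac\mu u\bigl(-cv^2v_x^2+Cv^2F^2\bigr).
\end{align*}
Put $Z_1=\int\mu(\theta_x^2+v^2v_x^2)/u$. Then $\|E\|_\infty^2\le C+C\ell\int E_x^2/u\le C(1+Z_1)$. Also $\mu v^2F^2\le CE^{3-\eps}$, and by Lemma \ref{L5}
\[
\int\frac{E^{3-\eps}}u\le\|E\|_\infty^{2-\eps/2}\|E\|_1^{1-\eps/2}\|1/u\|_{2/\eps}\le C(1+Z_1)^{1-\eps/4}.
\]
So, for a large constant $C_2$, the function $Y_1=\int(E^2+C_2v^4)$ satisfies $Y_1'+cZ_1\le C$ and $Y_1\le C(1+Z_1)$. Therefore $Y_1\le C$ and $\int_WZ_1\,d\tau\le C$. Multiplying the temperature equation by $\theta$ and using \eqref{alg}, we get
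\[
\int\frac{\mu\theta v_x^2}u\le c_\nu\frac d{dt}\int\theta^2+CZ_1+C\int\frac{E^{3-\eps}}u .
\]
This completes the bound for $Z$.

\emph{Bound for $v$.} For $f=\pm v$, \eqref{alg} gives $\frac d{dt}\int(f-k)_+^2\le\int_{f>k}(\theta F-\mu v_x^2)/u$. If the derivative is positive and $m(k)<1$, then
\[
(\max f-k)^2\le C\ell\int_{f>k}\frac{\theta F}u\le C\|\theta\|_2^{2-\eps}\|1/u\|_{4/\eps}\,m(k)^{\eps/4}.
\]
This is \eqref{stamp} again.
\end{proof}

\begin{lemma}\label{L7}
We have $|L|\le C$ and $c\le u\le C$ on $[0,1]\times[0,T^*)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L4} with $z=w$ and $\eta=\zeta/\mu(\theta)$. Now $Q_*=0$, so the logarithm in \eqref{marg} does not enter the dissipation terms. Since $|\eta|\le C$, we have $\iint\mathcal K|\eta|\le C$.

Write $g=1/\mu$ and $\sh=\sqrt F|\sigma|+(1+|v_x|)/u$. By Lemma \ref{L6} and \eqref{H}, $\int\sh^2u\le CZ$ and
\[
|g'\theta_x|/u+|g'q|+|g'\sigma|\le C\sff,\qquad |g''q\theta_x|\le C\sff^2u,\qquad |\sigma|+|w_x|/u\le C\sh .
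\]
Hence $|Q|\le C(\sff\sh+\sff^2)u$. Next,
\[
J-\frac\sigma\mu=c_\nu^{-1}g'q\,(w-w_*),\qquad J_*+\frac{\sigma_*}{\mu_*}=(g_*-g)\sigma_* .
\]
These give $R_k\le C\langle\sff\rangle_k\langle\sh\rangle_k$. Also $S_k\le C\langle\sh\rangle_k\langle w_x/u\rangle_k$.

Since $\sigma^2/\mu^2\le C\sff\sh$,
\[
\int\frac{w_x^2}u\le2\int\frac{u\sigma^2}{\mu^2}+2\int\frac{(F-B)^2}u\le C\sqrt{VZ}+CV .
\]
To bound the integral of $(F-B)^2/u$ we used \eqref{good} at good times. On $\mathcal B$ that integral is bounded by Lemmas \ref{L5} and \ref{L6}, while $V\ge c$. Now \eqref{hardy} and \eqref{key} give
\[
|L(x_0,t)|\le C+C\int_0^t\bigl(V+V^{1/2}Z^{1/2}+V^{1/4}Z^{3/4}\bigr)d\tau .
\]
The right side is bounded, by H\"older's inequality on each window, \eqref{glob} and Lemma \ref{L6}. Finally $c\le F\le C(1+Z)$, so \eqref{rep} with $s=0$ gives both bounds for $u$.
\end{proof}

It remains to bound $\theta$ from above and to estimate the derivatives. For $T<T^*$ put $M=2+\max_{[0,1]\times[0,T]}\theta$. The constants below do not depend on $T$.

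\begin{lemma}\label{L8}
There is $\gamma\in[cM^{-\omega},\frac12]$ such that, for $t\le T$,
\begin{equation}\label{two}
\|\theta\|_\infty\le C\log(2+\|\theta_x\|_2),\qquad |v(x,t)-v(x_*,t)|\le CM|x-x_*|^\gamma .
\end{equation}
\end{lemma}
\begin{proof}
The function $G=c_\nu\theta+v^2$ satisfies $G_t=(q+2v\sigma)_x-\sigma v_x$. Since $v$, $u$, $1/u$ and $\kappa/\mu$, $\mu/\kappa$ are bounded,
\[
G_x(q+2v\sigma)\ge c\mu G_x^2-C\mu(v_x^2+F^2).
\]
Multiply the equation by $e^{\delta G}$, with $\delta>0$ small and fixed. By \eqref{alg} the terms with $v_x^2$ have a good sign. For every $k\ge1$ we obtain
\[
\frac d{dt}\int e^{\delta G}+c\int e^{\delta G}G_x^2\le C\int e^{\delta G}G^{2-\eps}\le C(k)+Ck^{-\eps}\|G\|_2^2\,\|e^{\delta G}\|_\infty .
\]
Here $\|G\|_2\le C$ and $\|e^{\delta G}\|_\infty\le C+C\int e^{\delta G}G_x^2$. Taking $k$ large gives $\int e^{\delta G}\le C$. Since $\theta\ge\|\theta\|_\infty-1$ on an interval of length $\frac12\min\{1,\|\theta_x\|_2^{-2}\}$, the first estimate follows.

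For the second, let $\Phi=\int_0^xv\,d\xi$. Then $\Phi_t=\sigma=(\mu/u)\Phi_{xx}-\theta/u$, and $\Phi_t=0$ at $x=0,1$. We have $a_0\le\mu/u\le a_1$, with $a_0=c$ and $a_1=CM^\omega$. Put $\gamma=a_0/(2a_1)$. For $0\le x_1\le x_2\le x_3\le1$, write $s_1=x_2-x_1$, $s_2=x_3-x_2$ and $h=s_1+s_2$. Define
\[
P=h\Phi(x_2)-s_2\Phi(x_1)-s_1\Phi(x_3),\qquad \bar P=s_1s_2h^\gamma .
\]
The quotient $P/(s_1s_2)$ is the mean of $v$ on $[x_1,x_2]$ minus its mean on $[x_2,x_3]$. So $|P|\le C\bar P$ at $t=0$.

The coefficients in $P$ are affine in each $x_i$, and the coefficient of $\Phi(x_i)$ does not depend on $x_i$. Therefore
\[
P_t=\sum_{i:\,0<x_i<1}\frac\mu u(x_i)\,\partial_i^2P+O(Mh).
\]
Also $\partial_2^2\bar P=-2h^\gamma$, $\partial_1^2\bar P\le2\gamma s_2h^{\gamma-1}$ and $\partial_3^2\bar P\le2\gamma s_1h^{\gamma-1}$. At a positive spatial maximum of $\pm P-C_3M\bar P$ we have $x_1<x_2<x_3$. There
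\[
\pm P_t\le C_3M(-2a_0+2\gamma a_1)h^\gamma+CMh<0,
\]
provided $C_3$ is large. This computation is valid for almost every $t$, because $\Phi\in L^2(0,T;C^2)\cap H^1(0,T;C^0)$. For the same reason the maximum is absolutely continuous in $t$. Hence $|P|\le C_3M\bar P$. Divide by $s_1s_2$ and let $x_2$ tend first to $x_1$ and then to $x_3$. This gives $|v(x_1)-v(x_3)|\le2C_3Mh^\gamma$.
\end{proof}

\begin{lemma}\label{L9}
We have $\|(u,v,\theta)\|_{H^1}\le C$ on $[0,T^*)$.
\end{lemma}
\begin{proof}
We estimate the fluxes rather than the gradients, in the manner of Hoff \cite{Ho}. Test the temperature equation with $\kappa\theta_t$, using $(uq)_t=(\kappa\theta_t)_x$. Test $(F+u\sigma/\mu)_t=\sigma_{xx}$ with $\sigma$. This gives
\begin{align}
\frac d{dt}\int uq^2+2c_\nu\int\kappa\theta_t^2&=2\int\kappa\sigma v_x\theta_t-\int u_tq^2,\label{e1}\\
\frac d{dt}\int\frac{u\sigma^2}\mu+2\int\sigma_x^2&=-\int\Bigl(\frac u\mu\Bigr)_t\sigma^2-2\int F'\theta_t\sigma .\label{e2}
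\end{align}
For strong solutions these identities are justified by mollification in time, since $\sigma,q\in L^2(0,T;H_0^1)$.

Let $Y=\int(uq^2+u\sigma^2/\mu)$. We write $C_M$ for any quantity $CM^j$ with $C$ and $j$ independent of $T$. On $[0,T]$,
\[
|u_t|+|v_x|\le C(M+|\sigma|),\qquad |(u/\mu)_t|\le C(|u_t|+|\theta_t|),\qquad F'\le C .
\]
Since $uq=\partial_x\int_A^\theta\kappa(s)\,ds$, integration by parts gives $\int uq^4\le C_M\|q\|_4^2\|q_x\|_2$. As $q_x=c_\nu\theta_t-\sigma v_x$,
\[
\|q\|_4^4\le C_M\bigl(1+\|\theta_t\|_2^2+\|\sigma\|_4^4\bigr).
\]
Adding \eqref{e1} and \eqref{e2} and using Young's inequality, we arrive at
\begin{equation}\label{Yin}
Y'+C_M^{-1}\|q\|_4^4+2\|\sigma_x\|_2^2\le C_M(1+\|\sigma\|_4^4).
\end{equation}

Let $v_n$ be the piecewise linear interpolant of $v$ with mesh $1/n$. By \eqref{two}, $|v-v_n|\le CMn^{-\gamma}$. Also $|\partial_xv_n|\le Cn$. Thus
\begin{align*}
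\int\frac u\mu\sigma^4&=\int\sigma^3(v-v_n)_x+\int\sigma^3(\partial_xv_n-F)\\
&\le C_M\bigl(n^{-\gamma}\|\sigma\|_4^2\|\sigma_x\|_2+n\|\sigma\|_4^3\bigr),
\end{align*}
and so $\|\sigma\|_4^4\le C_M(n^{-2\gamma}\|\sigma_x\|_2^2+n^4)$. We can choose $n$ with $\log n\le CM^\omega\log M$ so that the term with $\sigma_x$ is absorbed in \eqref{Yin}. Since $Y\le C(1+\|q\|_4^4+\|\sigma_x\|_2^2)$, we get
\begin{equation}\label{Yfin}
Y'+C_M^{-1}Y+\tfrac12\|\sigma_x\|_2^2\le C_Mn^4 .
\end{equation}
Hence $\|\theta_x\|_2^2\le CY\le C_Mn^4$ on $[0,T]$. The first estimate in \eqref{two} now yields $M\le CM^\omega\log M$. As $\omega<1$, we conclude that $M\le C$. Then \eqref{Yfin} bounds $Y$, hence $\|(v,\theta)\|_{H^1}$. It also bounds $\int_W\|\sigma_x\|_2^2\,d\tau$ on windows.

Finally,
\[
u_{xt}=(\sigma/\mu-1)u_x+u(\sigma/\mu)_x+F'\theta_x .
\]
The last two terms have $L^2$ norm at most $C(1+\|\sigma_x\|_2)$. Solving as in \eqref{rep} and using $|L|\le C$, we obtain $\|u_x\|_2\le C$.
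\end{proof}

By Lemmas \ref{L6}, \ref{L7} and \ref{L9} and Proposition \ref{local}, $T^*=\infty$. In the original variables the bounds obtained are \eqref{bounds}. This proves Theorem \ref{T1}.

\section{Stability of the solutions}

In this section and the next, $\mu$ and $\kappa$ are as in Theorem \ref{T2}, and \eqref{H} is not assumed. We consider a solution of \eqref{sys} on an interval $[0,T)$, $T\le\infty$, on which
\begin{equation}\label{apriori}
C_0^{-1}\le u,\theta\le C_0,\qquad \|(u,v,\theta)\|_{H^1}\le C_0 .
\end{equation}
Constants now depend only on $C_0$, $E_0$ and the coefficients. Lemma \ref{L1} and the identities \eqref{e1}, \eqref{e2} remain valid. Put
\[
\vartheta=\theta-A,\qquad U=(w,\vartheta),\qquad d=\|U(0)\|_{H^1}+\|u_0-B\|_{H^1}.
\]

\begin{lemma}\label{L10}
The inequality $\HH\le Cd^2e^{-2\beta t}$ holds for some $\beta>0$. Whenever it holds for a given $\beta>0$, we have
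\begin{equation}\label{dec}
\|U\|_{H^1}\le Cde^{-\beta t},\qquad \|u-B\|_{H^1}\le Cd\sum_{0\le n\le t}e^{-(t-n)-\beta n}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{apriori}, $\HH\approx\|U\|_2^2$ and $V\approx Y\approx\|v_x-F\|_2^2+\|\theta_x\|_2^2$. The argument with the conserved energy that gave \eqref{good} now works at every time, and gives $\|\vartheta\|_\infty^2\le CV$. Hence $V\approx\|U\|_{H^1}^2$. So $\HH'\le-c\HH$, which is the first assertion.

From \eqref{e1} and \eqref{e2},
\[
Y'+2\|\sigma_x\|_2^2\le C(1+\|\sigma\|_\infty^2)Y .
\]
Since $\|\sigma\|_\infty^2\le2\|\sigma\|_2\|\sigma_x\|_2$ and $Y\le C$, this implies $Y'+\|\sigma_x\|_2^2\le CY$. Thus $Y\le Cd^2$ for $t\le1$. For $t\ge1$,
\[
Y(t)\le C\int_{t-1}^tV\,d\tau\le C\HH(t-1).
\]
This proves the bound for $U$. It also shows that $\int_W\|\sigma_x\|_2^2\,d\tau\le Cd^2e^{-2\beta n}$ for $W=[n,n+1]\cap[0,T)$.

Finally, $w_{xx}=F'\theta_x+(u\sigma/\mu)_x$ gives $\|w_x\|_{H^1}\le C(\|U\|_{H^1}+\|\sigma_x\|_2)$. The bound for $u$ follows by solving $(u-B)_t+(u-B)=w_x$.
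\end{proof}

In particular,
\begin{equation}\label{small}
e(t):=\|u-B\|_{H^1}+\|U\|_{H^1}\le Cde^{-ct}.
\end{equation}

\section{Rate of convergence}

The null space of $\mathcal Q$ is spanned by $(1,0)$ and $(F'(A)(x-\frac12),1)$. The two constraints in \eqref{lambda} express orthogonality to these vectors in the inner product $(\cdot,\cdot)_A$ associated with $\|\cdot\|_A$. By compactness, the minimum in \eqref{lambda} is attained and is positive. It is the first nonzero eigenvalue of $\mathcal Q$.

\begin{lemma}\label{L11}
Under \eqref{apriori}, $\HH\le Cd^2e^{-2\lambda t}$.
\end{lemma}
\begin{proof}
Taylor expansion gives $2\HH=(1+O(e))\|U\|_A^2$. We also have $v_x-F(\theta)=w_x-F'(A)\vartheta+O(\vartheta^2)$ and $A=B\mu(A)$. Therefore
\[
BV=B\int\Bigl(\frac{\mu^2(v_x-F)^2}{u\theta}+\frac{F'\kappa\theta_x^2}{F^2u}\Bigr)\ge(1-Ce)\mathcal Q(U)-Ce\|U\|_A^2 .
\]
Conservation of momentum and energy reads
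\[
\int w=0,\qquad \int\bigl(B(x-\tfrac12)w+c_\nu\vartheta\bigr)=-\frac12\int w^2 .
\]
So the projection of $U$ onto the null space has norm $O(e\|U\|_A)$, and $\mathcal Q(U)\ge(\lambda-Ce)\|U\|_A^2$. By \eqref{ids},
\[
\HH'\le-(2\lambda-Ce)\HH .
\]
The derivation applies when $e$ is small; otherwise the inequality follows from $\HH'\le0$ after enlarging $C$. By \eqref{small}, $e$ is integrable, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
Take $\beta=\lambda$ in \eqref{dec} and return to the original variables. This gives \eqref{rate1} and \eqref{rate2}.

For the optimality, fix $E_0$ and let $U_1=(\phi,\psi)$ be a minimizer in \eqref{lambda}. For small $\delta>0$ take
\[
u_0=B,\qquad v_0=B(x-\tfrac12)+\delta\phi,\qquad \theta_0=A+\delta\psi-\frac{\delta^2}{2c_\nu}\|\phi\|_2^2 .
\]
These data have zero momentum and energy $E_0$, and $d\le C\delta$. Choose $C_0$ so that the state $(B,B(x-\frac12),A)$ satisfies \eqref{apriori} with strict inequalities. By \eqref{small}, Proposition \ref{local} and continuity, the solution is global and satisfies \eqref{apriori} once $\delta$ is small.

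Let $\xi=(U,U_1)_A$, and write $\mathcal Q(\cdot,\cdot)$ for the bilinear form of $\mathcal Q$. By \eqref{sys} and \eqref{bc},
\[
\xi'=-\int\sigma\phi_x+\frac{F'(A)}B\int(\sigma v_x\psi-q\psi_x)=-\mathcal Q(U,U_1)+O(e\|U\|_{H^1}).
\]
Here $\mathcal Q(U,U_1)=\lambda\xi$ and $e\|U\|_{H^1}\le C\delta^2e^{-(\lambda+c)t}$. Since $\xi(0)=\delta+O(\delta^2)$, we get
\[
e^{\lambda t}\xi(t)\ge\delta-C\delta^2\ge\delta/2
\]
for all $t$. Thus $\|U\|_2\ge c\delta e^{-\lambda t}$, which is the claimed lower bound in the original time. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor}.}
For $0<\alpha\le\frac12$, condition \eqref{H} holds with $\omega=\eps=\alpha$, and Theorems \ref{T1} and \ref{T2} apply.

Let $\frac12<\alpha<1$, and suppose that $\theta\ge\theta_1>0$ on $[0,1]\times[0,T^*)$. Choose a smooth function $j$ with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[\theta_1,\infty)$. Define $\hat\mu$ by $\theta\hat\mu'=\alpha j\hat\mu$ and $\hat\mu(\theta_1)=\mu(\theta_1)$, and put $\hat\kappa=\tilde\kappa\hat\mu/\tilde\mu$. These coefficients satisfy \eqref{H} and agree with $\mu,\kappa$ on $[\theta_1,\infty)$. So the given solution also solves the modified problem. By uniqueness and Theorem \ref{T1}, it satisfies \eqref{bounds} on $[0,T^*)$. Hence $T^*=\infty$, and Theorem \ref{T2} applies. \qed

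\end{document}
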